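\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\calO{\mathcal O}
\def\calS{\mathcal S}
\def\calG{\mathcal G}
\def\calR{\mathcal R}
\def\gm{\mathfrak m}
\def\ve{\varepsilon}
\def\tH{\widetilde H}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The optimal modulus in the localized Gouv\^ea--Mazur conjecture}
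\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar r$ be an irreducible residual Galois representation that is reducible and very generic at $p\geq 11$. Ren showed that on the $\bar r$-component, weights congruent modulo $(p-1)p^m$ share their $U_p$-slopes up to $m-4$. We show that they share all slopes below $m+1$, which proves the Gouv\^ea--Mazur conjecture on this component in its original form. For slope $h\geq1$ it even suffices that $m\geq\frac{p-1}{p+1}h+\log_ph+3$, and this is false with $-3$ in place of $3$. Without local reducibility no additive constant repairs the conjecture: in tame level $27$, for each $p\geq11$ with $p\equiv2\pmod3$, a linear modulus must have leading coefficient at least $2\frac{p-1}{p+1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a positive integer $N$ prime to $p$, and let $v$ be the valuation on $\CC_p$ with $v(p)=1$. If $U_p$ acts on a space $S$, then $d(S,h)$ denotes the number of its eigenvalues of valuation $h$, counted with multiplicity. We ask which functions $M$ have the following property.

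\begin{statement}\label{st}
Let $h\in\QQ_{\geq0}$. If $m\geq0$ and $k_1,k_2\geq 2h+2$ are integers with $m\geq M(h)$ and $k_1\equiv k_2\pmod{(p-1)p^m}$, then
$$d\big(S_{k_1}(\Gamma_0(Np)),h\big)=d\big(S_{k_2}(\Gamma_0(Np)),h\big).$$
\end{statement}

\begin{conjecture}[Gouv\^ea--Mazur \cite{GM}]\label{conj}
One may take $M(x)=x$.
\end{conjecture}

Wan \cite{Wan} showed that some quadratic $M$ works. Buzzard and Calegari \cite{BC} found counterexamples to Conjecture~\ref{conj}, all with residual representations that are irreducible at $p$. Further counterexamples of small slope are discussed in \cite{BP2}.

The same question can be asked after localizing at the maximal Hecke ideal of a representation $\bar r:\Gal(\bar\QQ/\QQ)\to\GL_2(\bar\FF_p)$; we indicate this by a subscript $\bar r$. Let $\omega_1$ be the first fundamental character of the inertia group $I_{\QQ_p}$. We call $\bar r$ \emph{reducible and very generic at $p$} if
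\begin{equation}\label{eq:generic}
\bar r|_{I_{\QQ_p}}\simeq\begin{pmatrix}\omega_1^{a+b+1}&*\\0&\omega_1^b\end{pmatrix},\qquad 2\leq a\leq p-5,\quad 0\leq b\leq p-2.
\end{equation}
For absolutely irreducible $\bar r$ of this kind and $p\geq11$, Liu, Truong, Xiao and Zhao \cite{L1,L2} proved the ghost conjecture of Bergdall and Pollack \cite{BP1}. From it Ren \cite{Ren} deduced that a congruence modulo $(p-1)p^m$ controls the slopes $h\leq m-4$, and raised the problem of improving the constant $4$. We remove this loss and find the true size of the modulus.

\begin{theorem}[Main theorem]\label{thm:main}
Let $p\geq11$, let $\bar r$ be absolutely irreducible and satisfy \eqref{eq:generic}, and let $\psi$ be a character of $(\ZZ/p\ZZ)^\times$. Let $h\in\QQ_{\geq0}$ and $m\in\ZZ_{\geq0}$ satisfy one of the conditions
\begin{enumerate}
\item[(i)] $h<m+1$;
\item[(ii)] $h\geq1$ and $m\geq\frac{p-1}{p+1}h+\log_ph+3$.
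\end{enumerate}
Then for all integers $k_1,k_2>h+1$ with $k_1\equiv k_2\pmod{(p-1)p^m}$,
$$d\big(S_{k_1}(\Gamma_0(Np),\psi)_{\bar r},h\big)=d\big(S_{k_2}(\Gamma_0(Np),\psi)_{\bar r},h\big).$$
In particular, Conjecture~\ref{conj} holds on the $\bar r$-component.
\end{theorem}

Both the linear and the logarithmic term in (ii) are best possible, for every $\bar r$.

\begin{theorem}\label{thm:sharp}
Let $p$ and $\bar r$ be as in Theorem~\ref{thm:main}, and suppose that $\bar r$ occurs in level $\Gamma_0(Np)$. There are arbitrarily large $h$ for which one can find integers $m$ and $k_1,k_2>2h+2$ with
$$m>\tfrac{p-1}{p+1}h+\log_ph-3,\qquad k_1\equiv k_2\pmod{(p-1)p^m},$$
and $d(S_{k_1}(\Gamma_0(Np))_{\bar r},h)\neq d(S_{k_2}(\Gamma_0(Np))_{\bar r},h)$.
\end{theorem}

One might hope that, without any hypothesis on $\bar r$, the conjecture is true up to an additive constant depending on $p$ and $N$. This is not so.

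\begin{theorem}\label{thm:cm}
Let $N=27$ and let $p\geq11$ be a prime with $p\equiv2\pmod3$. Then Statement~\ref{st} is false for $M(x)=Ax+B$ whenever $A<2\frac{p-1}{p+1}$, whatever $B$ is. The same holds after localizing at a suitable absolutely irreducible $\bar r$.
\end{theorem}

\begin{remark}
(1) In Theorem~\ref{thm:cm} we have $2\frac{p-1}{p+1}\geq\frac53$. The theorem does not rule out a linear $M$, and we prove no upper bound for the modulus when $\bar r$ is irreducible at $p$.

(2) Condition (i) cannot be relaxed to $h\leq m+1$; see Remark~\ref{rem:endpoint}.

(3) The ratio $\frac{p-1}{p+1}$ is familiar from $\mathcal L$-invariants. Bergdall \cite{Be} bounded the size of a constant slope family through a $p$-new form by its $\mathcal L$-invariant. Bergdall and Pollack \cite{BP3} conjectured the distribution of the valuations of these invariants, and An \cite{An} proved it under \eqref{eq:generic} by following the $p$-new slopes of the ghost series to nearby weights. These works anticipate the linear term in Theorem~\ref{thm:sharp}.

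(4) Our result on ghost series, Theorem~\ref{thm:ghost}, holds for $p\geq5$ and $1\leq a\leq p-4$. The stronger hypotheses above come only from \cite{L2}; see \cite{Wang} for recent work on weakening them.
\end{remark}

In \S\ref{s2} we reduce Theorems~\ref{thm:main} and~\ref{thm:sharp} to Theorem~\ref{thm:ghost}, which is proved in \S\S\ref{s3}--\ref{s4}. The method is to attach one polygon to a whole disc of weights and to estimate the first of its vertices that can move. Theorem~\ref{thm:cm} is proved in \S\ref{s5}.

\section{The local ghost series}\label{s2}

Let $\calO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$, with residue field $\FF$. Let $\omega$ be the Teichm\"uller character and $\gm_{\CC_p}$ the open unit disc. Put $w_k=\exp(p(k-2))-1$, so that $v(w_k-w_{k'})=1+v(k-k')$. We write $\NP$ for the Newton polygon of a power series in $t$.

\begin{definition}\label{def:ghost}
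Let $p\geq5$, $1\leq a\leq p-4$ and $0\leq b,s\leq p-2$. Put $\sigma=\sigma_{a,b}=\Sym^a\FF^2\otimes\det^b$ and $\ve=\omega^{b-s}\times\omega^{a+b+s}$. Define integers $\beta_i$, for $i\in\ZZ$, by $\beta_{i+2}=\beta_i+p-1$ and
$$(\beta_0,\beta_1)=\begin{cases}(s,\ a+s+1)&\text{if }a+s<p-1,\\(a+s-p+2,\ s)&\text{otherwise.}\end{cases}$$
Then
\begin{equation}\label{eq:beta}
1\leq\beta_{i+1}-\beta_i\leq p-2,\qquad \beta_{-1}\leq0\leq\beta_0.
\end{equation}
The integers $\kappa_c=\beta_{c-1}+\beta_c+1$, for $c\in\ZZ$, form a progression of difference $p-1$. For $c\geq1$ and $n\geq0$ put
$$u_c=\#\{i\geq0: i+\beta_i<c\},\qquad m_n(c)=\max\{0,\min\{n-u_c,\ 2c-u_c-n\}\}.$$
The \emph{ghost series} is
$$G(w,t)=G^{(\ve)}_\sigma(w,t)=\sum_{n\geq0}g_n(w)t^n,\qquad g_n(w)=\prod_{c\geq1}(w-w_{\kappa_c})^{m_n(c)}.$$
\end{definition}

This is the series of \cite[Definition~2.25]{L1}, with the weights indexed by $c=\frac12d_k^{\mathrm{Iw}}$. Indeed, in the notation of \cite[Corollary~4.4 and Proposition~4.7]{L1} we have $c=k_\bullet+1-\delta$, $\beta_0=t_1-\delta$ and $\beta_1=t_2-\delta-1$. The dimension formula there becomes
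$$d^{\mathrm{ur}}_{\kappa_c}=\Big\lfloor\frac{c-1-\beta_0}{p+1}\Big\rfloor+\Big\lfloor\frac{c-2-\beta_1}{p+1}\Big\rfloor+2=u_c.$$

Let $C_{\bar r}(w,t)\in\calO\llbracket w,t\rrbracket$ be the characteristic series of $U_p$ on the $\bar r$-component of overconvergent forms. Its value at $w_k$ is the characteristic series in weight $k$ and level $\Gamma_0(Np)$, with the unique nebentypus at $p$ that is compatible with $\det\bar r$.

\begin{theorem}[{\cite[Theorems~1.3 and~8.7]{L2}}]\label{thm:LTXZ}
Let $p$ and $\bar r$ be as in Theorem~\ref{thm:sharp}, and take $s=b$. There is an integer $m(\bar r)\geq1$ such that, for every $w_\star\in\gm_{\CC_p}$, each positive slope occurs in $\NP(C_{\bar r}(w_\star,-))$ exactly $m(\bar r)$ times as often as in $\NP(G(w_\star,-))$.
\end{theorem}

Our main technical result is the following.

\begin{theorem}\label{thm:ghost}
Let $G$ be as in Definition~\ref{def:ghost}.
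\begin{enumerate}
\item Let $k_1\in\ZZ$, and let $h,m$ satisfy \textup{(i)} or \textup{(ii)}. The multiset of slopes $\leq h$ of $\NP(G(w_\star,-))$ is the same for all $w_\star$ with $v(w_\star-w_{k_1})\geq m+1$.
\item There are arbitrarily large $h$ admitting a weight $k=\kappa_c>2h+2$ and an integer $m>\frac{p-1}{p+1}h+\log_ph-3$ such that $h$ has different multiplicities in $\NP(G(w_k,-))$ and $\NP(G(w_{k+(p-1)p^m},-))$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp} assuming Theorem~\ref{thm:ghost}]
Both spaces in Theorem~\ref{thm:main} vanish unless $\bar r$ occurs in tame level $N$ and $\psi$ is the compatible nebentypus. In that case the slopes $<k_i-1$ of the $i$-th space are those of $C_{\bar r}(w_{k_i},-)$, by Coleman's classicality theorem \cite{Co}. The multiplicity of slope $0$ does not depend on the weight, because the coefficients of $C_{\bar r}$ lie in $\calO\llbracket w\rrbracket$. For positive slopes, combine Theorem~\ref{thm:LTXZ} with Theorem~\ref{thm:ghost}(1).

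When $s=b$ we have $\kappa_c\equiv a+2b+2\pmod{p-1}$, so these weights have trivial nebentypus. Theorem~\ref{thm:sharp} therefore follows in the same way from Theorem~\ref{thm:ghost}(2).
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $\bar r$ be as in Theorem~\ref{thm:sharp}, with $b=1$ and $*\neq0$. Then $g_1=w-w_{a+4}$ and $u_1=0$, so every form of weight $a+4$ in the $\bar r$-component is $p$-new, of slope $\frac{a+2}2$. Let $m+1<\frac{a+2}2$. In weight $a+4+(p-1)p^m$ there is a slope $\leq v(g_1)=m+1$, and by (i) it equals $m+1$. So the conclusion of Theorem~\ref{thm:main} fails for $h=m+1$.
\end{remark}

\section{Steinberg ranges}\label{s3}

Keep the notation of Definition~\ref{def:ghost}. The coefficient $g_n$ vanishes at $w_{\kappa_c}$ exactly when $n$ lies in the \emph{Steinberg range} $(u_c,2c-u_c)$. For $c\geq1$ and $i\in\ZZ$ we have
\begin{equation}\label{eq:u}
u_c\leq i\iff c\leq i+\beta_i,
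\end{equation}
and in particular $u_c\leq c$.

\begin{notation}
For $i\geq0$ put $q_i=\lceil\beta_{i-1}/p\rceil$, and consider the intervals of integers
$$Z_i=(i,\ i+\beta_i],\qquad P_i=(i-q_i,\ i].$$
By \eqref{eq:beta}, $0\leq q_i\leq i$ and $q_i\leq\lceil(\beta_i-1)/p\rceil\leq\beta_i/2$. For $c\geq1$ put
$$\tau_c(i)=\sum_{c'\in Z_i\setminus\{c\}}\big(1+v(c'-c)\big)-\sum_{c'\in P_i\setminus\{c\}}\big(1+v(c'-c)\big).$$
Finally, let $\phi(y)=\sum_{e=1}^y(1+v(e))=y+v(y!)$, so that $\phi(\lfloor x/p\rfloor)=v(x!)$.
\end{notation}

\begin{lemma}\label{lem:ratio}
For $i\geq0$,
$$\frac{g_{i+1}}{g_i}=\frac{\prod_{c\in Z_i}(w-w_{\kappa_c})}{\prod_{c\in P_i}(w-w_{\kappa_c})}.$$
\end{lemma}

\begin{proof}
The difference $m_{i+1}(c)-m_i(c)$ is $1$ if $u_c\leq i<c$, is $-1$ if $c\leq i<2c-u_c$, and is $0$ otherwise. By \eqref{eq:u} the first condition means $c\in Z_i$. Since $\beta_{2c-i-1}=\beta_{i-1}-(p-1)(i-c)$, the inequality $u_c\leq2c-i-1$ is equivalent to $p(i-c)<\beta_{i-1}$. So the second condition means $c\in P_i$.
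\end{proof}

The second identity in the next lemma is the ghost duality of \cite[Proposition~4.18(4)]{L1}.

\begin{lemma}\label{lem:tau}
Let $u_c\leq i<c$. Put $i^*=2c-1-i$ and
$$y=c-1-i,\qquad z=i+\beta_i-c,\qquad x=\beta_{i-1}+p(y+1)-1.$$
Then $x+z=\kappa_c-2$, and
$$\tau_c(i)=\beta_i-1+v(z!)-\sum_{j\geq1}\chi_j(i),\qquad \tau_c(i)+\tau_c(i^*)=\kappa_c-2,$$
where $\chi_j(i)=\lfloor x/p^j\rfloor-\lfloor y/p^{j-1}\rfloor-\lfloor y/p^j\rfloor$. Moreover, every element of $Z_i\cup P_i\cup Z_{i^*}\cup P_{i^*}$ is within distance $\kappa_c-2$ of $c$.
\end{lemma}

\begin{proof}
The integers $x,y,z$ are nonnegative. We have $\beta_i=y+z+1$ and $\kappa_c=\kappa_i+(p-1)(y+1)$, which gives $x+z=\kappa_c-2$.

The interval $Z_i$ has $y$ elements below $c$ and $z$ elements above it. The elements of $P_i$ are at distances $y+1,\dots,y+q_i$ from $c$, and $y+q_i=\lfloor x/p\rfloor$. Hence
$$\tau_c(i)=2\phi(y)+\phi(z)-v(x!).$$
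Legendre's formula turns this into the first identity.

Next, $\beta_{i^*}=\beta_{i-1}+(p-1)(y+1)=x-y$, so the elements of $Z_{i^*}$ are at distances $y+1,\dots,x$ from $c$. Also $\beta_{i^*-1}=\beta_i+(p-1)y=py+z+1$. So $P_{i^*}$ consists of $c$, of $y$ elements above $c$, and of $\lfloor z/p\rfloor$ elements below it. Hence
$$\tau_c(i^*)=\phi(x)-2\phi(y)-v(z!).$$
The sum of the two expressions is $x+z$. All the distances that occurred are at most $\max\{x,z\}$.
\end{proof}

Suppose $u=u_c<c$. Since $1\leq c-u\leq\beta_u$, we have $\kappa_c\geq4$ and
\begin{equation}\label{eq:betau}
\kappa_c=\beta_{u-1}+\beta_u+1+(p-1)(c-u)\leq(p+1)\beta_u.
\end{equation}

\begin{notation}\label{not:disc}
Fix $k_1\in\ZZ$ and $m\geq0$, and let $D$ be the disc $v(w-w_{k_1})\geq m+1$. For $j\geq0$ let $\calS_j=\{c\in\ZZ:\kappa_c\equiv k_1\bmod p^j\}$, a residue class modulo $p^j$. Put
$$\gamma(n)=\sum_{c\geq1}m_n(c)\min\{m+1,\ v(w_{k_1}-w_{\kappa_c})\},\qquad\lambda(i)=\gamma(i+1)-\gamma(i).$$
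By Lemma~\ref{lem:ratio},
\begin{equation}\label{eq:levels}
\lambda(i)=\sum_{j=0}^m\epsilon_j,\qquad \epsilon_j=\#(Z_i\cap\calS_j)-\#(P_i\cap\calS_j).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:count}
We always have $\lambda(i)\geq\beta_i/2-m$. If $Z_i$ meets $\calS_m$, or if $\beta_i\geq\max\{p+1,p^m/2\}$, then $\lambda(i)\geq m+1$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_i$ and $q=q_i$. Then $\epsilon_0=\beta-q\geq\beta/2$ and
$$\epsilon_j\geq\lfloor\beta/p^j\rfloor-\lceil q/p^j\rceil\geq-1.$$
This proves the first claim. If $e=\lfloor\beta/p^j\rfloor\geq2$, then $\lceil q/p^j\rceil\leq\lceil(e+1)/p\rceil\leq e-1$. So $\epsilon_j\geq1$ whenever $\beta\geq2p^j$.

If $\beta\geq\max\{p+1,p^m/2\}$, then $\epsilon_0\geq3$, $\epsilon_j\geq1$ for $j<m$, and $\epsilon_m\geq-1$. The sum is at least $m+1$.

Now suppose that $Z_i$ meets $\calS_m$, and that $\epsilon_j\leq0$ for some $j\leq m$. Then $\beta<2p^j$, so $q<p^j$. It follows that $P_i$ and $Z_i$ each contain exactly one element of $\calS_j$. Thus $\epsilon_j=0$ and
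$$\beta/2<p^j<\beta+q\leq3\beta/2.$$
At most one $j$ satisfies these inequalities. Since $q\geq1$, we have $\beta\geq2$ and so $j\geq1$. Then $\beta>2p/3>3$, and $\epsilon_0\geq2$ makes up for the one vanishing term.
\end{proof}

The proof of the next proposition is postponed to \S\ref{s4}.

\begin{proposition}\label{prop:average}
Let $u=u_c$ and $1\leq R\leq c-u$. Then
$$\frac1R\sum_{i=u}^{u+R-1}\tau_c(i)\geq\beta_u-\log_p(\kappa_c-2)-3.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}(1)]
Let $\mathcal N$ be the lower convex hull of the points $(n,\gamma(n))$. Its slopes tend to infinity, since $\gamma(n)\geq\deg g_n$ grows quadratically. Call $n$ \emph{stable} if $g_n$ has no zero in $D$. For $w_\star\in D$ we have $v(g_n(w_\star))\geq\gamma(n)$, with equality if $n$ is stable. So if all segments of $\mathcal N$ of slope $\leq h$ have stable endpoints, then $\NP(G(w_\star,-))$ and $\mathcal N$ have the same slopes $\leq h$.

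It therefore suffices to show the following. If $n$ is an unstable vertex of $\mathcal N$, and $h'$ is the slope immediately to its left, then
\begin{equation}\label{eq:goal}
h'\geq m+1\qquad\text{and}\qquad m<\tfrac{p-1}{p+1}h'+\log_ph'+3.
\end{equation}
Choose $c\in\calS_m$ with $u_c<n<2c-u_c$, and write $u=u_c$ and $k=\kappa_c$. By convexity,
\begin{equation}\label{eq:chord}
h'\geq\frac{\gamma(n)-\gamma(i)}{n-i}\qquad(0\leq i<n).
\end{equation}

\noindent\textbf{Case 1:} $p^m\leq k-2$. Put $i=n-1$, so that $h'\geq\lambda(i)$. If $n\leq c$, then $c\in Z_i$. If $n>c$, then $c-u\geq2$, and $\beta_i\geq\beta_c$ where
$$\beta_c\geq k/2>p^m/2,\qquad \beta_c\geq\beta_u+p-1\geq p+1.$$
In both situations Lemma~\ref{lem:count} gives $h'\geq m+1$.

The second inequality in \eqref{eq:goal} is now clear if $m\leq2$. If $m\geq3$, then Lemma~\ref{lem:count} and \eqref{eq:betau} give $h'\geq\frac{p^m}{2(p+1)}-m\geq\frac32m$. Hence $m\leq\frac{p-1}{p+1}h'$.

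\smallskip
\noindent\textbf{Case 2:} $p^m>k-2$. By the last assertion of Lemma~\ref{lem:tau}, no element of $\calS_m$ other than $c$ lies in $Z_i\cup P_i$ for $u\leq i<2c-u$. So for $u\leq i<c$,
$$\lambda(i)=\tau_c(i)+m+1,\qquad\lambda(2c-1-i)=k-2-\lambda(i).$$
Thus $\tilde\gamma(i)=\gamma(i)-\frac{k-2}2i$ is symmetric about $c$ on $[u,2c-u]$. The vertex $n$ lies strictly below the chord joining the two ends of this range, so $\tilde\gamma(n)<\tilde\gamma(u)$. Put
$$n'=\min\{n,2c-n\},\qquad\alpha=\frac{\gamma(n')-\gamma(u)}{n'-u}=\frac{k-2}2+\frac{\tilde\gamma(n)-\tilde\gamma(u)}{n'-u}.$$
Then $2\alpha<k-2$. Since $n'\leq n$ and the last numerator is negative, \eqref{eq:chord} gives $\alpha\leq h'$. Moreover $\alpha$ is an average of numbers $\lambda(i)$ with $c\in Z_i$. Lemma~\ref{lem:count} therefore gives $h'\geq\alpha\geq m+1$.

If $2\alpha<p+1$, then $m\leq\alpha-1<\frac{p-1}{p+1}\alpha$, and we are done. Otherwise, note that $F(x)=\frac x{p+1}-\log_px$ is increasing for $x\geq p+1$. Proposition~\ref{prop:average} and \eqref{eq:betau} give
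$$m<\alpha-F(k-2)+2\leq\alpha-F(2\alpha)+2<\tfrac{p-1}{p+1}\alpha+\log_p\alpha+3.$$
As $\alpha\leq h'$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}(2)]
Let $\ell$ be large, and let $u$ be the largest index with $\beta_u\leq p^\ell$. Put $L=\beta_u$, $c=u+L$, $k=\kappa_c$ and $h_0=\frac{k-2}2$. Then $u_c=u$. In Lemma~\ref{lem:tau} with $i=u$ we have $z=0$, $y=L-1$ and $x=2h_0$. By \eqref{eq:beta},
$$p^\ell-p<y<p^\ell,\qquad (p+1)y<x,\qquad (p+1)p^\ell-p^2<x<(p+1)p^\ell.$$
Hence $\chi_j(u)\geq0$ for all $j$, and $\chi_j(u)=1$ for $2\leq j\leq\ell+1$. Since $h_0<p^{\ell+1}$, we obtain
$$\tau_c(u)\leq y-\ell<\tfrac2{p+1}h_0-\log_ph_0+1.$$
Let $m$ be the largest integer with $m+1+\tau_c(u)<h_0$. Then $m>\frac{p-1}{p+1}h_0+\log_ph_0-3$. Put $k'=k+(p-1)p^m$.

Consider $\Phi(w)=\min_n\big(v(g_n(w))-nh_0\big)$. It is the sum of $h-h_0$ over the slopes $h<h_0$ of $G(w,-)$. For $i<u$ and for $i\geq2c-u$, counting multiples of powers of $p$ gives
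$$v(g_{i+1}(w_k))-v(g_i(w_k))=\tau_c(i)=\beta_i+O_p(\log(c+i)).$$
We have $\beta_i<L$ in the first range and $\beta_i\geq pL$ in the second, while $h_0=\frac{p+1}2L+O_p(1)$. So for large $\ell$ these increments are $<h_0$ in the first range and $>h_0$ in the second. In between, $g_n(w_k)=0$ for $u<n<2c-u$, and the two ends contribute equally to $\Phi(w_k)$ by Lemma~\ref{lem:tau}. Hence $\Phi(w_k)=v(g_u(w_k))-uh_0$.

On the other hand $p^m>c$, so
$$v(g_{u+1}(w_{k'}))=v(g_u(w_k))+\tau_c(u)+m+1<v(g_u(w_k))+h_0.$$
Thus $\Phi(w_{k'})<\Phi(w_k)$, and some slope $h<h_0$ has different multiplicities at $w_k$ and $w_{k'}$. By part (1), $h\geq m+1$. So $h$ tends to infinity with $\ell$, and it has the required properties.
\end{proof}

\section{Proof of Proposition~\ref{prop:average}}\label{s4}

A single term $\chi_j(i)$ can equal $2$, and a termwise bound would double the logarithm. We show that for large $j$ the average of $\chi_j(i)$ is at most $1$.

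Put $L=c-u$ and write $i=u+d$ with $0\leq d<R$. Let $x_d,y_d,z_d$ be the integers attached to $i$ in Lemma~\ref{lem:tau}.

\begin{lemma}\label{lem:carry}
\begin{enumerate}
\item For all $j\geq1$ and all $d$, we have $\chi_j(u+d)\leq\lfloor z_d/p^j\rfloor+2$.
\item If $p^{j-1}\geq(p+1)(R-1)$, then $\sum_{d=0}^{R-1}\chi_j(u+d)\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\beta_{i-1}\leq\beta_i-1=y_d+z_d$, we have $x_d\leq(py_d+p-1)+y_d+z_d$. Divide by $p^j$ and take integer parts.

(2) We have $x_{d+1}<x_d$ and $x_{d+2}=x_d-(p+1)$. Also $x_0<(p+1)L$, because $\beta_{u-1}\leq L$ by \eqref{eq:u}. Put $Q=p^{j-1}$, $X=L-d=y_d+1$ and $Y=L-\lfloor d/2\rfloor$. Then $x_d<(p+1)Y$, so
\begin{equation}\label{eq:carry}
\chi_j(u+d)\leq1+\Big\lceil\frac YQ+\frac Y{pQ}\Big\rceil-\Big\lceil\frac XQ\Big\rceil-\Big\lceil\frac X{pQ}\Big\rceil.
\end{equation}
If $[L-R+1,L-1]$ contains no multiple of $Q$, the last two ceilings do not change when $X$ is replaced by $L$. As $Y\leq L$, every $\chi_j(u+d)$ is then at most $1$.

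Otherwise this interval contains a unique multiple $W=L-d_0$ of $Q$, where $1\leq d_0<R$. Since $(p+1)d_0\leq Q$, we have $(p+1)Y\leq(p+1)W+Q$. So the first ceiling in \eqref{eq:carry} is at most $\frac WQ+\lfloor\frac W{pQ}\rfloor+1$. There are three ranges.
\begin{itemize}
\item If $d<d_0$, then $X>W$. The last two ceilings add up to at least $\frac WQ+\lfloor\frac W{pQ}\rfloor+2$, so $\chi_j(u+d)\leq0$.
\item If $d_0\leq d<2d_0$, then $W-Q<X\leq W$. They add up to $\frac WQ+\lceil\frac W{pQ}\rceil$, so $\chi_j(u+d)\leq2$.
\item If $d\geq2d_0$, they have this same sum, and now $Y\leq W$. So $\chi_j(u+d)\leq1$.
\end{itemize}
The first range has $d_0$ terms and the second has at most $d_0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Let $e$ be the number of $j\geq1$ with $p^{j-1}<(p+1)(R-1)$. Then $e\leq\frac{R+3}2$. This is clear for $e\leq2$, and for $e\geq3$ it follows from $R-1>\frac{p^{e-1}}{p+1}\geq2e-4$.

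By Lemma~\ref{lem:tau},
$$\tau_c(u+d)=\beta_{u+d}-1-\sum_{j\geq1}\big(\chi_j(u+d)-\lfloor z_d/p^j\rfloor\big).$$
The summands with $p^j>\kappa_c-2$ are nonpositive. By Lemma~\ref{lem:carry}, each remaining summand has average at most $1$, apart from at most $e$ of them, whose average is at most $2$. Since $\beta_{u+d}\geq\beta_u+d$, the average of $\tau_c(u+d)$ is at least
\[\beta_u+\tfrac{R-1}2-1-\log_p(\kappa_c-2)-\tfrac{R+3}2=\beta_u-\log_p(\kappa_c-2)-3.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:cm}}\label{s5}

As in \cite{BC}, the failure comes from a form whose $T_p$-eigenvalue is unusually divisible by $p$. We use CM forms of large weight, for which this eigenvalue is $0$. The ghost series does not compute the slopes in this situation, but we show that it still determines the valuation of one well-chosen coefficient.

We first recall the local setting of \cite[\S\S2--4]{L1} and \cite[\S2]{L2}. Let $K=\GL_2(\ZZ_p)$. Let $I\supset I_1$ be the Iwahori subgroup and its pro-$p$ Sylow subgroup, let $Z_1$ be the group of scalars in $1+p\ZZ_p$, and put $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$.

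By an \emph{augmented module} we mean a finite projective right $\calO\llbracket K\rrbracket$-module $\tH$ whose action extends to $\GL_2(\QQ_p)/p^\ZZ$ and which has the form $H\widehat\otimes\calO\llbracket Z_1\rrbracket$. Here $Z_1$ acts trivially on $H$, and the group acts on the second factor through the determinant, as in \cite[Definition~2.22]{L1}. The module is \emph{primitive of type $\sigma$} if its restriction to $K$ is the projective envelope $P_\sigma$ of $\sigma$. Let $\ve$ be as in Definition~\ref{def:ghost}. We use the following facts from these references.
\begin{itemize}
\item[(a)] There is a series $C^{(\ve)}_{\tH}(w,t)\in\calO\llbracket w,t\rrbracket$ whose value at $w_\star$ is the Fredholm determinant of $U_p$ on $\Hom_I(\tH,\mathcal A)$. Here $\mathcal A$ is a Banach space of functions on $\ZZ_p$ depending only on $(\ve,w_\star)$, and $U_p\varphi(x)=\sum_j\varphi(xv_j)|_{v_j^{-1}}$ for fixed elements $v_j\in\Pi^{-1}K$.
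\item[(b)] For $k\geq2$, the slopes on the lattice of classical Iwahori forms of weight $k$ are the smallest slopes at $w_k$. Each $K$-summand $P_{\sigma_{a,b}}$ contributes to the rank of this lattice the number of integers in $[0,k-2]$ congruent to $s$ or $a+s$ modulo $p-1$. It contributes $u_c$ to the rank of the forms of level $K$ and weight $\kappa_c$.
\item[(c)] (Local ghost theorem, \cite[Theorem~1.6]{L2}.) If $p\geq11$ and $\tH$ is primitive of type $\sigma=\sigma_{a,b}$ with $2\leq a\leq p-5$, then $C^{(\ve)}_{\tH}$ and $G^{(\ve)}_\sigma$ have the same Newton polygon at every $w_\star\in\gm_{\CC_p}$.
\end{itemize}

The next proposition is a specialization argument. The variation of slopes with the residual representation is the subject of \cite{BP4}, and we claim no priority for the lower bound.

\begin{proposition}\label{prop:above}
Let $p\geq11$ and $4\leq a\leq p-5$, and put $\sigma=\sigma_{a,b}$ and $\sigma'=\sigma_{p-1-a,a+b}$. Let $\tH$ be an augmented module with $\tH|_K\simeq P_\sigma^{\oplus\mu_1}\oplus P_{\sigma'}^{\oplus\mu_2}$, and put $\calG=(G_\sigma^{(\ve)})^{\mu_1}(G_{\sigma'}^{(\ve)})^{\mu_2}$.

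For every $w_\star\in\gm_{\CC_p}$, the polygon $\NP(C^{(\ve)}_{\tH}(w_\star,-))$ lies on or above $\NP(\calG(w_\star,-))$. If $w_\star=w_k$ with $k\geq2$, the two polygons meet at the abscissa given by the rank of the classical Iwahori forms.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of actions.} Write $H=\bigoplus_{i=1}^dH_i$ as a sum of indecomposable $K$-modules, so $d=\mu_1+\mu_2$. Put $\Lambda=\calO\llbracket I_1/Z_1\rrbracket$. Each $H_i$ has a $\Lambda$-basis $x_i,y_i$ on which the finite diagonal torus acts by the distinct characters $\omega^b\times\omega^{a+b}$ and $\omega^{a+b}\times\omega^b$ respectively \cite[\S3]{L1}. Conjugation by $\Pi$ exchanges these characters.

To extend the $K$-action to $\GL_2(\QQ_p)/p^\ZZ$ is to give an involution of $H$ that is semilinear for conjugation by $\Pi$ on $I$ \cite[\S2]{L1}. Let $\Pi_0$ be the given involution, and put
$$y_i(\theta)=(1-\theta)\,x_i\Pi_0+\theta\,y_i.$$
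By Nakayama's lemma, the $x_i$ and $y_i(\theta)$ form a basis exactly when $f(\theta)$ is a unit, for some $f\in\calO[\theta]$ with $f(0)f(1)\in\calO^\times$. Over $\calR=\calO\langle\theta,1/f\rangle$, let $\Pi_\theta$ be the semilinear involution exchanging $x_i$ and $y_i(\theta)$. We obtain augmented modules $\tH_\theta$. Here $\tH_0=\tH$, and $\tH_1$ is a direct sum of primitive modules.

The map $x\mapsto x\Pi_\theta\Pi_0$ is an $I$-linear automorphism defined over $\calR$. By (a), the operator $U_p$ of $\tH_\theta$ is that of $\tH$ composed with the induced automorphism of the space of forms. This has two consequences. For fixed $w_\star$, the coefficients of $C^{(\ve)}_{\tH_\theta}(w_\star,-)$ are rigid functions on the affinoid $|\theta|\leq1$, $|f(\theta)|=1$. And the valuation of $\det U_p$ on classical forms does not depend on $\theta$.

\emph{Step 2: outside finitely many residue classes of $\theta$, the module $\tH_\theta$ is a direct sum of primitive modules,} after enlarging $\calO$. Let $V_\theta$ be the Pontryagin dual of $(H,\Pi_\theta)$. It is smooth and admissible, with a central character, and its $K$-socle has length $d$. Let $\rho$ be one of the two weights dual to $\sigma,\sigma'$. The Hecke operator $T$ on $\Hom_K(\rho,V_\theta)$ is obtained by applying $\Pi_\theta$ to the $I_1$-fixed vector of $\rho$, followed by a fixed element of $\FF[K]$. So its matrix is regular in the reduction $\bar\theta$.

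At $\theta=1$ this matrix is diagonal, and its entries are nonzero. Indeed, the supersingular representation $\text{c-Ind}\,\rho/T$ is irreducible with $K$-socle of length two \cite{Br}, so it cannot embed in the dual of $H_i$. Multiplying $y_i$ by a unit multiplies the corresponding entry by that unit or its inverse. We may therefore choose the $y_i$ so that the entries are distinct.

Hence $T$ has distinct nonzero eigenvalues on each $\Hom_K(\rho,V_\theta)$ for all but finitely many $\bar\theta$. By \cite{BL}, the eigenvectors give $d$ pairwise non-isomorphic irreducible principal series inside $V_\theta$. By \cite[\S5.5]{Pa}, $V_\theta$ is the direct sum of its components in the blocks. The block of a principal series with socle $\sigma_{a',b'}$, where $1\leq a'\leq p-4$, contains just one other irreducible, whose socle is $\sigma_{p-3-a',a'+b'+1}$. In our case this is never one of the two weights $\rho$. So the $d$ principal series lie in distinct blocks, and $V_\theta$ has $d$ summands, each with irreducible $K$-socle. Their duals give primitive modules.

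\emph{Step 3: specialization.} By Step 2 and (c), the Newton polygon for $\tH_\theta$ equals $\NP(\calG(w_\star,-))$ outside finitely many residue classes. A rigid function on our affinoid attains its supremum norm at every point outside finitely many residue classes. Applying this to each coefficient gives the lower bound at $\theta=0$.

By (b), the height of the polygon for $\tH_\theta$ at the classical rank is the valuation of $\det U_p$ on classical forms. This does not depend on $\theta$, which proves the last assertion.
\end{proof}

From now on $p\geq11$, $p\equiv2\pmod3$ and $N=27$. For even $k\geq2$, consider the CM eigenform
$$f_k=\sum_{\substack{\alpha\in\ZZ[\zeta_3]\\\alpha\equiv1\bmod3}}\alpha^{k-1}q^{\alpha\bar\alpha}\in S_k(\Gamma_0(27)).$$
Its eigenvalues at the inert primes $2$ and $p$ vanish. Since $\alpha^p\equiv\bar\alpha\pmod p$,
\begin{equation}\label{eq:cong}
f_k\equiv f_6\pmod p\qquad\text{if }k-1\equiv5p\pmod{p^2-1}.
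\end{equation}
Let $\bar r$ be the residual representation of $f_6$. By the theorems of Deligne and Fontaine \cite[Theorems~2.5 and~2.6]{Ed}, it is absolutely irreducible at $p$, and its only possible Serre weights are $\sigma=\sigma_{4,0}$ and $\sigma'=\sigma_{p-5,4}$.

The characteristic polynomial of $T_2$ on $S_6(\Gamma_0(27))$ is
$$X(X+6)^3(X-6)^2(X^2-54)(X^4-117X^2+324).$$
(The old part comes from $\eta(z)^6\eta(3z)^6$ and its quadratic twist. The new part has dimension $7$ and is stable under that twist. The rest follows from the traces $138$, $570$, $194898$ of $T_4$, $T_{16}$, $T_{64}$, given by the Eichler--Selberg formula.) All nonzero roots are $p$-adic units, so $\dim S_6(\Gamma_0(27))_{\bar r}=1$.

Let $\tH$ be the $\bar r$-localized completed homology of tame level $\Gamma_0(27)$. It is an augmented module whose classical forms are the $\bar r$-components of the classical cusp forms; see \cite[\S1]{L1} and \cite[\S2]{Ren}. By the above, $\tH|_K\simeq P_\sigma\oplus P_{\sigma'}^{\oplus\mu}$ for some $\mu$. Take $\ve=1\times\omega^4$ and write
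$$C^{(\ve)}_{\tH}=\sum_iC_i(w)t^i,\qquad \calG=G^{(\ve)}_\sigma\cdot(G^{(\ve)}_{\sigma'})^\mu=\sum_i\calG_i(w)t^i.$$
We mark objects attached to $\sigma'$ with a prime. Then $s=0$ and $s'=4$, so $(\beta_0,\beta_1)=(0,5)$ and $(\beta'_0,\beta'_1)=(1,4)$. For both weights, $\kappa_c=6+(p-1)(c-1)$.

\begin{notation}
Let $\ell$ be a large even integer and $J=(p^\ell-1)/3$. Put
$$n=2J+2,\qquad\nu=(1+\mu)n,\qquad c_0=6+(p+1)J,$$
$$k=\kappa_{c_0}=5p+1+(p^2-1)J,\qquad k_0=(p-1)(J+1)+1.$$
For $\kappa\in\ZZ$ and $1\leq r\leq\infty$, let $\xi(\kappa,r)$ be the point of the Berkovich open unit disc given by the supremum norm on the disc $v(w-w_\kappa)\geq r$. We write $v_\xi$ for the valuation at a point $\xi$.
\end{notation}

We have $n-1+\beta_{n-1}=c_0$ and $n-1+\beta'_{n-1}=c_0-1$. Hence $u_{c_0}=n-1$ and $u'_{c_0}=n$, and (b) gives
\begin{equation}\label{eq:dim}
\dim S_k(\Gamma_0(27))_{\bar r}=\nu-1.
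\end{equation}
Moreover $g_n\cdot(g'_n)^\mu$ has a simple zero at $w_k$. Its other zeros are points $w_{\kappa_c}$ with $1\leq c<c_0<p^{\ell+1}$, so they satisfy $v(w_{\kappa_c}-w_k)\leq\ell+1$.

\begin{lemma}\label{lem:path}
Let $\Gamma$ be the connected set formed by the points $\xi(k_0,r)$ for $1\leq r\leq\infty$ and $\xi(k,r)$ for $1\leq r\leq\ell+3$. At every $\xi\in\Gamma$, the Newton polygon of $\calG$ has a vertex at $\nu$, and
$$v_\xi(C_\nu)=v_\xi(\calG_\nu)=v_\xi(g_n)+\mu\,v_\xi(g'_n).$$
\end{lemma}

\begin{proof}
Fix $\xi\in\Gamma$ and put $v_c=v_\xi(w-w_{\kappa_c})\geq1$. For $c=n+d$ we have
\begin{align*}
3(\kappa_c-k)/(p-1)&=(3d+p-13)-(p-1)p^\ell,\\
3(\kappa_c-k_0)&=\big(3(p-1)d+16-p\big)+(p-1)p^\ell.
\end{align*}
On each right side the first bracket is prime to $3$, hence nonzero, and has absolute value less than $p^{|d|+1}$. If $|d|<\ell$, the whole expression therefore has valuation at most $|d|$. If $|d|\geq\ell$, it has absolute value less than $2p^{|d|+1}$, so its valuation is at most $|d|+1$ unless it is zero. The second expression is never zero, as $k_0\not\equiv6\pmod{p-1}$. The first is zero only for $c=c_0$, where we use $r\leq\ell+3$. In all cases $v_c\leq|c-n|+2$.

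Let $0\leq i<n\leq i'$ and $\delta=i'-i$. Write $\xi=\xi(\kappa,r)$, and choose $c_1\in(i,i']$ with $v(\kappa_{c_1}-\kappa)$ maximal. Then $v_{c_1}\leq\delta+1$, and $v_c\leq1+v(c-c_1)$ for the other $c$ in this interval. Hence
\begin{equation}\label{eq:middle}
\sum_{i<c\leq i'}v_c\leq2\delta+v((\delta-1)!)\leq2\delta+\tfrac{\delta-1}{10}.
\end{equation}

Put $\Sigma(y)=\sum_{1\leq c\leq y}v_c$. Lemma~\ref{lem:ratio} gives
$$v_\xi(g_{i+1}/g_i)=\Sigma(i+\beta_i)-2\Sigma(i)+\Sigma(i-q_i),$$
and likewise for $\sigma'$. We compare the increment at $i$ of either series with the increment at $i'$ of either series. Both $\beta_i$ and $\beta'_i$ lie in $\{e_i,e_i+1\}$, where $e_{2j}=(p-1)j$ and $e_{2j+1}=(p-1)j+4$. Since $n$ is even,
$$e_{i'}-e_i\geq(p-5)+4(\delta-1)\geq4\delta+2.$$
So the argument of the first $\Sigma$ grows by at least $5\delta+1$. The argument of the third does not decrease, because $e_{i'-1}-e_{i-1}+1\leq p\delta$. By \eqref{eq:middle}, the increment at $i'$ is strictly larger.

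Thus there is a real number $\eta$ strictly above all increments of both series with index $<n$, and strictly below all those with index $\geq n$. When $v(t)=-\eta$, the term in $t^n$ strictly dominates each series. So $\nu$ is a vertex for $\calG$, the line of slope $\eta$ through it supports the polygon, and the second equality holds.

Let $\Omega$ be the set of points at which $\nu$ is a vertex for $\calG$. It is open, because $\calG$ is entire in $t$, uniformly on closed subdiscs. Let $\Omega_0$ be its component containing $\Gamma$. The function $C_\nu/\calG_\nu$ is analytic on $\Omega_0$. By Proposition~\ref{prop:above} and the density of $\CC_p$-points, its absolute value is at most $1$.

By (b), the classical Iwahori forms of weight $k_0$ have rank $\nu$. So at $w_{k_0}$ the two polygons meet at $\nu$. This is a vertex of the lower polygon, hence also of the upper one, and so $|C_\nu/\calG_\nu|=1$ at $w_{k_0}$. By the maximum principle on a connected open subset of the Berkovich line \cite[Chapter~8]{BR}, the absolute value is $1$ throughout $\Omega_0$.
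\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Put $h_0=\frac{k-2}2$ and $A_0=2\frac{p-1}{p+1}$. We may assume $1\leq A<A_0$; put $\epsilon=(A_0-A)/3$. Implied constants depend only on $p$ and $\epsilon$.

Let $\xi=\xi(k,\ell+2)$ and $V=v_\xi(C_\nu)$. By Lemma~\ref{lem:path}, the function $r\mapsto v_{\xi(k,r)}(C_\nu)$ has derivative $1$ on $(\ell+1,\ell+3)$. So $C_\nu$ has exactly one zero $\zeta$ in the disc $v(w-w_k)\geq\ell+2$, and on this disc
\begin{equation}\label{eq:simple}
v(C_\nu(w))=V+v(w-\zeta)-\ell-2.
\end{equation}
Let $\eta$ be the supporting slope at $\xi$ found in the proof of the lemma. By \eqref{eq:levels},
$$\eta<v_\xi(g_{n+1}/g_n)\leq\tfrac p{p-1}(\beta_n-q_n)+2(\ell+2)=\tfrac2{p+1}h_0+O(\log h_0).$$
The point $w_k$ lies in the disc defining $\xi$, so $v(\calG_i(w_k))\geq V-(\nu-i)\eta$ for all $i$. By Proposition~\ref{prop:above}, the same bound holds for $v(C_i(w_k))$.

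Now count the slopes $<h_0$ at $w_k$. They are classical, and the $p$-new forms have slope $h_0$. Each eigenvalue of $T_p$ on $S_k(\Gamma_0(27))_{\bar r}$ gives two slopes with sum $k-1$, so at most one slope $<h_0$. By \eqref{eq:cong} the form $f_k$ lies in this space, and it gives none. By \eqref{eq:dim}, there are at most $\nu-2$ such slopes.

Put $\Phi(w)=\min_i(v(C_i(w))-ih_0)$, the sum of $h-h_0$ over the slopes $h<h_0$. At $w_k$ the minimum is attained at some $i\leq\nu-2$. Hence, for large $\ell$,
\begin{equation}\label{eq:centre}
\Phi(w_k)\geq V-\nu h_0+2(h_0-\eta)\geq V-\nu h_0+A_0h_0-O(\log h_0).
\end{equation}

We must also keep the other residual components from cancelling the change in $\Phi$. Their sum has a characteristic series with coefficients in $\calO\llbracket w\rrbracket$ on the same weight disc \cite{CM}. Let $\Psi$ be the analogue of $\Phi$ for this series, and let $E(w)$ be the coefficient whose index is the number of its slopes $<h_0$ at $w_k$. This index is $O(h_0)$, so $v(E(w_k))=O(h_0^2)$. Thus $E$ has $O(h_0)$ zeros with $v(w-w_k)\geq h_0$. By the pigeonhole principle there is an integer
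$$m\in[(A_0-2\epsilon)h_0,\ (A_0-\epsilon)h_0]$$
such that $E\cdot C_\nu$ has $O(1)$ zeros on the circle $v(w-w_k)=m+1$.

Choose $k'=k+(p-1)p^me$, with $e\geq1$ prime to $p$, such that $v(w_{k'}-\zeta')\leq m+O(1)$ for each of these zeros $\zeta'$. This is possible because each of them excludes at most one class of $e$ modulo a large fixed power of $p$. Any point $\zeta'$ off the circle satisfies $v(w_{k'}-\zeta')=\min\{m+1,v(w_k-\zeta')\}$. Weierstrass preparation for $E$, together with \eqref{eq:simple}, now gives
$$\Psi(w_{k'})\leq\Psi(w_k)+O(1),\qquad \Phi(w_{k'})\leq V-\nu h_0+m+O(1).$$
By \eqref{eq:centre}, for large $\ell$ both $\Phi$ and $\Phi+\Psi$ are strictly smaller at $w_{k'}$ than at $w_k$.

So on the $\bar r$-component, and also on the full space of cusp forms, some slope $h<h_0$ has different multiplicities in weights $k$ and $k'$. We have $k'>k>2h+2$ and $k'\equiv k\pmod{(p-1)p^m}$. Finally $m\geq Ah+\epsilon h_0\geq Ah+B$ once $\ell$ is large.
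\end{proof}

\end{document}
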